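# Poincaré Inequality for Local Log-Polyak-Łojasiewicz Measures: A Short Proof by Convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gong, He and Shen studied Gibbs measures $\mu_\epsilon\propto e^{-V/\epsilon}$ whose potential satisfies a local Polyak-Łojasiewicz (PŁ) inequality and has a manifold $S$ of minimizers. They proved that, at low temperature, the Poincaré constant of $\mu_\epsilon$ is at least an $\epsilon$-independent multiple of the first nonzero Laplace-Beltrami eigenvalue of $S$. We give a short proof of this theorem. After one integration by parts, we compare $\mu_\epsilon$ with the law of a uniform point of $S$ plus an independent uniform point of a small ball. The proof uses no tubular coordinates, curvature or eigenvalue perturbation. It gives a better constant and needs only $V\in\mathcal C^2$.

**Keywords:** Poincaré inequality, non-log-concave measure, convolution

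## 1 Introduction

Let $d\ge2$ and $V\in\mathcal C^2(\mathbb R^d)$. At temperature $\epsilon>0$, the Langevin dynamics $d\xi_s=-\nabla V(\xi_s)\,ds+\sqrt{2\epsilon}\,dW_s$ leaves invariant the Gibbs measure

$$\mu_\epsilon(dx)=Z_\epsilon^{-1}e^{-V(x)/\epsilon}\,dx .$$

If $\rho_{\mu_\epsilon}$ is the Poincaré constant of this measure, the $\chi^2$-divergence to equilibrium decays at rate $2\epsilon\rho_{\mu_\epsilon}$. For strongly convex $V$, the constant is at least of order $1/\epsilon$. For separated wells it is exponentially small. Gong, He and Shen (2025), cited below as GHS, treat an intermediate case in which the minimizers form a connected manifold.

**Log-PL° measures.** Let $S$ be the set of local minimizers of $V$, and write $t(x)=\operatorname{dist}(x,S)$. GHS define their class by the next two conditions, together with conditions at infinity that we list in Section 2.3.

**Assumption 1 (local PŁ).** There is $\nu_0>0$ such that each connected component $S'$ of $S$ has an open neighborhood $\mathcal N(S')$ on which
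$$|\nabla V|^2\ge\nu_0\big(V-\min_{\mathcal N(S')}V\big).$$

**Assumption 2 (no saddles).** At every critical point outside these neighborhoods, $\nabla^2V\prec0$.

**Our result.** We reprove the main theorem of GHS. The precise statement is Theorem 2 in Section 5.

**Theorem 1 (informal).** *Under Assumptions 1–4, $S$ is a compact connected manifold. There are explicit $c_0,\epsilon_0>0$ such that $\rho_{\mu_\epsilon}\ge c_0\lambda_1(S)$ for all $\epsilon\le\epsilon_0$.*

**Our proof strategy.** Let $U$ be a neighborhood of $S$ whose width is of order $\sqrt\epsilon$.

1. Expanding a square shows that $\int g^2d\mu_\epsilon$ is controlled by $\int_Ug^2d\mu_\epsilon$ and the Dirichlet energy of $g$. This is the Lyapunov step of GHS, done directly.
2. Let $Y$ be uniform on $S$, and let $\zeta$ be independent and uniform on a ball of radius $r$. Derivatives commute with translations, so $Y+\zeta$ inherits a Poincaré inequality from $S$. For a suitable $r$, a multiple $q$ of its density satisfies
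$$\mathbf 1_U\le q\le \mathrm{const}\cdot e^{-V/\epsilon}.$$
The left inequality handles the integral over $U$, and the right one handles the energy.

**Summary of contributions.**

- Step 2 replaces the Neumann eigenvalue problem of GHS and its stability analysis. Their argument uses the tubular neighborhood theorem, normal frames, the second fundamental form, Weyl's integration formula and a transformation rule for gradients. Our only geometric estimate is for the volume of a nearly flat graph inside a ball.
- We derive the structure of $S$ from the gradient flow and the implicit function theorem. This replaces a mountain pass theorem, the Morse-Bott characterization of PŁ functions and a separate argument that $S$ has no boundary.
- The factor $\frac14e^{-4LC}$ in their constant improves to $\frac13e^{-2LC}$. We also drop their hypotheses that $V$ is $\mathcal C^3$ near $S$ and that $S$ has bounded curvature. This covers $\mathcal C^1$ manifolds, which they left as future work.

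**Relation to the literature.** The Lyapunov method and the behavior of Poincaré constants under convolution are classical. To our knowledge, the comparison in Step 2 is new for this problem. Appendix A gives the source of each ingredient. We use no result of GHS.

## 2 Preliminaries and Assumptions

Balls $B(x,r)$ are open, and $\omega_k$ is the volume of the unit ball of $\mathbb R^k$.

### 2.1 Poincaré Inequality

The Poincaré constant $\rho_\mu$ of a probability measure $\mu$ is the largest $\rho$ such that
$$\rho\operatorname{Var}_\mu(f)\le\int|\nabla f|^2d\mu\qquad\text{for all }f\in H^1(\mu).$$
The density of $\mu_\epsilon$ is positive and continuous. Truncation and mollification therefore show that $\mathcal C_c^\infty$ is dense in $H^1(\mu_\epsilon)$.

Beyond textbook analysis, we quote one result (Payne and Weinberger, 1960; Bebendorf, 2003): *the uniform measure on a bounded convex domain of diameter $\ell$ has Poincaré constant at least $\pi^2/\ell^2$.* For a ball of radius $r$, the constant is thus at least $1/r^2$.

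### 2.2 Two Quantities Attached to a Submanifold

Let $S\subset\mathbb R^d$ be a compact connected $\mathcal C^1$ submanifold without boundary, of dimension $1\le k<d$. Let $\sigma$ be its normalized volume measure.

**The eigenvalue.** We let $\lambda_1=\lambda_1(S)$ be the largest constant such that
$$\lambda_1\operatorname{Var}_\sigma(g)\le\int_S|\nabla_Sg|^2d\sigma\qquad\text{for all }g\in\mathcal C^1(S).\tag{1}$$
It is positive by Rellich's theorem and connectedness. For $S$ of class $\mathcal C^2$, the Rayleigh principle identifies it with the first nonzero Laplace-Beltrami eigenvalue.

**The flat scale.** Put $\theta=1/(5(k+2))$. Consider a product $D\times D'$ of open balls, in some orthonormal coordinates on $\mathbb R^k\times\mathbb R^{d-k}$. Call it a *flat cylinder* if it meets $S$ exactly in the graph of a $\mathcal C^1$ map $h:D\to D'$ with $\|\nabla h\|\le\theta$.

Each point of $S$ lies in a flat cylinder, as one sees by taking $\mathbb R^k$ to be the tangent space there. By the Lebesgue number lemma, there is $r_S>0$ such that every ball of radius $r_S$ meeting $S$ lies in a flat cylinder. This number depends only on $S$.

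### 2.3 Additional Assumptions

The remaining hypotheses are also those of GHS.

**Assumption 3 (behavior at infinity).** $V$ is coercive. There are $R_0,\nu_{eb},C_g>0$ such that $S\subset\{|x|\le R_0\}$ and
$$|\nabla V(x)|\ge\nu_{eb}\,t(x),\qquad|\Delta V(x)|\le C_g|x|^2\qquad\text{for }|x|\ge R_0.$$

**Assumption 4.** $S$ is not a single point.

Assumptions 1–4 are in force from now on, and we normalize $\min V=0$.

## 3 Step 1: Reduction to a Thin Neighborhood of the Optimal Set

The proofs for this section are in Appendix B.

### 3.1 Properties of the Log-PL° Measures

**Proposition 1.**

*(a) $S$ is compact. The other critical points form a finite set $X$ of nondegenerate local maxima. Also, $Z_\epsilon<\infty$.*

*(b) $|\nabla V|\ge(\nu_0/2)\,t$ in a neighborhood of $S$.*

*(c) $S$ is connected, and $V=0$ on $S$.*

*(d) $S$ is a $\mathcal C^1$ submanifold without boundary, of dimension $1\le k<d$. It is $\mathcal C^2$ if $V$ is $\mathcal C^3$ near $S$.*

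The next lemma names the constants that enter the theorem.

**Lemma 1.** *There are an open set $N$ and positive constants $\delta,\nu,L,K$ and $m\le M$ such that $N\supset\{t<\delta\}$ and*
$$|\nabla V|\ge\nu t,\qquad\|\nabla^2V\|\le L,\qquad\Delta V\le M\qquad\text{on }N,\tag{2}$$
$$\Delta V+m\le K|\nabla V|^2\qquad\text{outside }N.\tag{3}$$
*Every such choice satisfies $\nu\le\min\{L,M\}$.*

Fix any such choice, and set
$$C=\frac{4M}{\nu^2},\qquad U=\{x:t(x)^2\le C\epsilon\}.$$
The last claim of the lemma gives $LC\ge4$ and $MC\ge4$.

### 3.2 Integration by Parts

Outside $U$, either the gradient of $V$ is large or its Laplacian is negative. This gives the conclusion of Step 1.

**Proposition 2.** *If $2K\epsilon\le1$, then every $g\in H^1(\mu_\epsilon)$ satisfies*
$$\int g^2d\mu_\epsilon\le\frac{2\epsilon}m\int|\nabla g|^2d\mu_\epsilon+\Big(1+\frac Mm\Big)\int_Ug^2d\mu_\epsilon .$$

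## 4 Step 2: Comparison with a Convolution

The proofs for this section are in Appendix C.

### 4.1 Poincaré Inequality for the Convolution

Let $Y\sim\sigma$, and let $\zeta$ be independent of $Y$ and uniform on $B(0,r)$. The density of $Y+\zeta$ at $x$ is proportional to
$$p_r(x)=\operatorname{vol}_k\big(S\cap B(x,r)\big).$$

**Lemma 2.** *For every $r>0$ and $f\in\mathcal C^1(\mathbb R^d)$, there is $c\in\mathbb R$ such that*
$$\int(f-c)^2p_r\,dx\le\big(\lambda_1^{-1}+r^2\big)\int|\nabla f|^2p_r\,dx .$$

### 4.2 Comparison of the Densities

If $S$ were a plane, $p_r$ would equal $\omega_k(r^2-t^2)_+^{k/2}$. Below the flat scale this formula is nearly correct.

**Lemma 3.** *Let $r\le r_S$, $t=t(x)<r$ and $\eta=r^2/(k+2)$. Then*
$$\omega_k(r^2-t^2-\eta)_+^{k/2}\le p_r(x)\le2\,\omega_k(r^2-t^2+\eta)^{k/2}.$$

We take $r^2=2C\epsilon+k\epsilon/L$. The first term makes the support cover $U$. The second makes the profile decay like $e^{-Lt^2/(2\epsilon)}$, which is a lower bound for $e^{-V/\epsilon}$ near $S$. This choice avoids a loss exponential in $k$.

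**Proposition 3.** *Suppose $(k+2)C\epsilon\le\min\{\delta^2,r_S^2\}$. For every $f\in\mathcal C^1(\mathbb R^d)$, there is $c\in\mathbb R$ such that*
$$\int_U(f-c)^2d\mu_\epsilon\le e^{2LC}\big(\lambda_1^{-1}+(k+2)C\epsilon\big)\int|\nabla f|^2d\mu_\epsilon .$$

## 5 Poincaré Inequality for the Log-PL° Measure

**Theorem 2.** *Suppose Assumptions 1–4 hold. Take any constants as in Lemma 1, and let $C=4M/\nu^2$. If*
$$\epsilon\le\epsilon_0:=\min\Big\{\frac1{2K},\ \frac{\min\{\delta^2,\ r_S^2,\ \lambda_1(S)^{-1}\}}{(k+2)C}\Big\},$$
*then*
$$\rho_{\mu_\epsilon}\ge\frac13\,\frac m{m+M}\,e^{-2LC}\,\lambda_1(S).$$

*Proof.* Let $f\in\mathcal C_c^\infty$ and take $c$ from Proposition 3. Apply Proposition 2 to $g=f-c$, and use $(k+2)C\epsilon\le\lambda_1^{-1}$:
$$\operatorname{Var}_{\mu_\epsilon}(f)\le\int(f-c)^2d\mu_\epsilon\le\Big[\frac{2\epsilon}m+\Big(1+\frac Mm\Big)\frac{2e^{2LC}}{\lambda_1}\Big]\int|\nabla f|^2d\mu_\epsilon .$$
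Since $MC\ge4$, we have $2\epsilon\le MC\epsilon\le M/\lambda_1$. The bracket is therefore at most $3(1+M/m)e^{2LC}/\lambda_1$. The inequality extends to $H^1(\mu_\epsilon)$ by density. ∎

**Remark (recovering the statement of GHS).** The constants used by GHS satisfy (2) and (3) with $N=\mathcal N(S)$, their $\nu$ and $L$, $M=M_\Delta$, $m=d\mu^-$, and $K$ as in (4) below. Their lower bound is
$$\frac14\,\frac m{m+M}\,e^{-4LC}\lambda_1(S),$$
which is smaller than ours.

The two temperature ranges have the same form but are different expressions. The condition $2K\epsilon\le1$ follows from the smallness conditions in their first step. Both ranges then bound $\sqrt{C\epsilon}$ in terms of the width of $N$ and lengths that depend only on $S$. Theirs involves an unspecified curvature constant, and ours has an extra factor $k+2$ in the condition on $\delta$.

Their range includes the condition $\epsilon\le\delta_0^2/C$. Here $\delta_0$ is only required to be a positive lower bound for the distance from $\partial\mathcal N(S)$ to $S$, and it does not enter their constant. The admissible choice $\delta_0=\sqrt{C\epsilon_0}$ thus gives their theorem as stated.

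**Conclusion and future work.** The temperature-independent bound, and with it the $\tilde{\mathcal O}(1/\epsilon)$ convergence time of the Langevin dynamics, follows from one integration by parts and one convolution. We have not tried to optimize the factor $e^{-2LC}$. It would be interesting to adapt the comparison to log-Sobolev inequalities.

## Appendix A. Related Work

We group earlier work by its role in the proof.

- **Lyapunov functions.** Proposition 2 is the argument of Bakry et al. (2008), with the function $e^{V/(2\epsilon)}$ used by Menz and Schlichting (2014). The set $U$ and the division into regions come from GHS. Chen and Sridharan (2024) give a more general reduction of this kind, in which the Poincaré constant near the minimizers is an input. Li et al. (2025) modify the Lyapunov step of GHS and reuse their local inequality.
- **Convolutions.** Lemma 2 is the subadditivity of inverse Poincaré constants under convolution, which goes back to Borovkov and Utev (1984). We apply it with one factor supported on $S$. See Bardet et al. (2018) for Gaussian convolutions of compactly supported measures. Averaging over balls is also a standard way to transfer Poincaré inequalities between spaces (Coulhon and Saloff-Coste, 1995).
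- **The optimal set.** The length estimate behind Proposition 1(b) is due to Łojasiewicz (1963). Part (d) is due to Rebjock and Boumal (2024), and we include a short proof along their lines. Part (c) is due to GHS. Our proof of it is the standard argument with basins of attraction.
- **Other landscapes.** Moitra and Risteski (2020) and Capel et al. (2026) study manifolds of minimizers that arise from symmetries. Chewi and Stromme (2024) find the low-temperature asymptotics for a PŁ potential with a unique minimizer.

## Appendix B. Proofs of Results in Section 3

### B.1 Proof of Proposition 1

We use the gradient flow $\dot x=-\nabla V(x)$. By coercivity, trajectories are bounded and exist for all positive times. Each one accumulates at a critical point, since $|\nabla V|^2$ is integrable along it. By uniqueness, a nonconstant trajectory never reaches a critical point.

**(a)** By Assumption 3, the critical set is a compact subset of $\{|x|\le R_0\}$. By Assumption 1, a critical point in $\mathcal N(S')$ minimizes $V$ there, so it belongs to $S$. Thus $S$ is relatively open in the critical set, and $V$ is locally constant on $S$.

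The remaining critical points form a compact set $X$. By Assumption 2 they are nondegenerate maxima, hence isolated critical points. So $X$ is finite and $S$ is compact.

Along a trajectory, $V$ decreases by $|\nabla V|\ge\nu_{eb}(|x|-R_0)_+$ per unit length. Every trajectory approaches $\{|x|\le R_0\}$, so $V(x)\ge\frac12\nu_{eb}(|x|-R_0)_+^2$. Hence $Z_\epsilon<\infty$.

**(b)** Fix $y\in S'$ and a closed ball in $\mathcal N(S')$ centered at $y$. Put $w=V-V(y)$. While a nonconstant trajectory stays in this ball, we have $w>0$ and
$$-\frac d{ds}\sqrt w=\frac{|\nabla V|^2}{2\sqrt w}\ge\frac{\sqrt{\nu_0}}2\,|\dot x| .$$
So the trajectory from $x$ has length at most $2\sqrt{w(x)/\nu_0}$ until it leaves the ball. For $x$ close enough to $y$, it never leaves. It then has finite length and converges to a critical point in the ball, which belongs to $S$. Therefore
$$t(x)\le2\sqrt{w(x)/\nu_0}\le2|\nabla V(x)|/\nu_0 .$$
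The ball can be arbitrarily small, so we have also proved:

(∗) Trajectories that start close enough to $y\in S$ converge to points of $S$ as close to $y$ as we wish.

**(c)** A trajectory that starts outside $X$ cannot accumulate at a point $z\in X$. If it did, we would have $V\ge V(z)$ along it, whereas $V<V(z)$ on a punctured neighborhood of $z$. So it accumulates at a point of $S$, and by (∗) it converges to a point of $S$.

Suppose that $S$ is a disjoint union of nonempty compact sets $S_1$ and $S_2$. Let $\Omega_i$ be the set of points whose trajectories converge to a point of $S_i$. By (∗), $\Omega_i$ contains a neighborhood of $S_i$. It is then open, by continuous dependence on the initial point. So $\mathbb R^d\setminus X=\Omega_1\sqcup\Omega_2$ is disconnected, which is impossible because $X$ is finite and $d\ge2$.

Hence $S$ is connected and $V$ is constant on it. Since $S$ contains a global minimizer, that constant is $0$.

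**(d)** Fix $y\in S$. Let $H=\nabla^2V(y)$, and let $P$ be the orthogonal projection onto the range of $H$. The map $P\nabla V$, with values in that range, has surjective derivative at $y$. Near $y$, its zero set $\Sigma$ is therefore a $\mathcal C^1$ submanifold containing $S$. It is $\mathcal C^2$ if $V$ is $\mathcal C^3$.

Let $x\in\Sigma$, and let $z\in S$ be nearest to $x$. Since $(I-P)H=0$,
$$\nabla V(x)=(I-P)\big[\nabla V(x)-\nabla V(z)-H(x-z)\big]=o(|x-z|)\qquad\text{as }x\to y .$$
By (b), this forces $x=z$ when $x$ is close to $y$. Thus $S=\Sigma$ near $y$.

The dimension $k$ is constant by (c). It is not $0$ by Assumption 4. It is not $d$ because a nonempty compact subset of $\mathbb R^d$ is not open. ∎

### B.2 Proof of Lemma 1

Take $\nu=\nu_0/2$ and $N=\{t<\delta\}$, with $\delta\le R_0$ small enough for Proposition 1(b) to apply. Let $L$ and $M$ be positive bounds for $\|\nabla^2V\|$ and $|\Delta V|$ on $\{|x|\le2R_0\}$. This gives (2).

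Choose $m\in(0,M]$ such that $\Delta V\le-m$ on an open neighborhood of $X$. There (3) is trivial. Removing this neighborhood and $N$ from $\{|x|\le2R_0\}$ leaves a compact set without critical points. On it, $|\nabla V|\ge g_0$ for some $g_0>0$, and $\Delta V+m\le2M$. For $|x|\ge2R_0$ we have $t\ge|x|/2\ge R_0$, so $\Delta V+m\le(4C_g+m/R_0^2)\,t^2$. Hence (3) holds with
$$K=\max\Big\{\frac{2M}{g_0^2},\ \frac{4C_g+m/R_0^2}{\nu_{eb}^2}\Big\}.\tag{4}$$

For the last claim, let $\Lambda=\max_S\|\nabla^2V\|$. Taylor's formula at a nearest point of $S$ gives $|\nabla V|\le(\Lambda+o(1))\,t$ as $t\to0$. So (2) implies $\nu\le\Lambda\le L$. On $S$ the Hessian is positive semidefinite, so its norm is at most its trace, and $\Lambda\le M$. ∎

### B.3 Proof of Proposition 2

By density, we may take $g\in\mathcal C_c^\infty$. Put $\Phi=|\nabla V|^2/(2\epsilon)-\Delta V$. Expanding the square and integrating the cross term by parts gives
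$$0\le2\epsilon\int\Big|\nabla g-\frac{g\nabla V}{2\epsilon}\Big|^2d\mu_\epsilon=2\epsilon\int|\nabla g|^2d\mu_\epsilon-\int\Phi\,g^2d\mu_\epsilon .$$
We bound $\Phi$ from below in three regions:

- Outside $N$, (3) and $2K\epsilon\le1$ give $\Phi\ge m$.
- On $N\setminus U$, (2) gives $\Phi\ge\nu^2C/2-M=M\ge m$.
- On $N\cap U$, (2) gives $\Phi\ge-M$.

Thus $\Phi\ge m-(m+M)\mathbf 1_U$. Substitute this above and divide by $m$. ∎

## Appendix C. Proofs of Results in Section 4

### C.1 Proof of Lemma 2

Set $g(y)=\mathbb Ef(y+\zeta)$ for $y\in\mathbb R^d$. Then $\nabla g(y)=\mathbb E\nabla f(y+\zeta)$, so on $S$ we have
$$|\nabla_Sg(y)|^2\le|\nabla g(y)|^2\le\mathbb E|\nabla f(y+\zeta)|^2.$$
Split the variance by conditioning on $Y$. Apply the Poincaré inequality of the ball to the first term and (1) to the second:
$$\operatorname{Var}f(Y+\zeta)=\mathbb E\operatorname{Var}\big(f(Y+\zeta)\mid Y\big)+\operatorname{Var}g(Y)\le\big(r^2+\lambda_1^{-1}\big)\,\mathbb E|\nabla f(Y+\zeta)|^2 .$$
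This is the claim, with $c=\mathbb Ef(Y+\zeta)$. ∎

### C.2 Proof of Lemma 3

The ball $B(x,r)$ meets $S$, so it lies in a flat cylinder. Write $x=(u_0,v_0)$ in the coordinates of that cylinder. On the disc $|u-u_0|<r$, the function $\varphi(u)=|v_0-h(u)|$ is $\theta$-Lipschitz.

We have $\varphi(u_0)\ge t$, since $(u_0,h(u_0))\in S$. A point of $S$ nearest to $x$ has the form $(u_1,h(u_1))$ with $u_1$ in the disc, and $\varphi(u_1)\le t$. Hence $|\varphi-t|\le2\theta r$ on the disc, and
$$|\varphi^2-t^2|\le2\theta r\,(2r+2\theta r)\le5\theta r^2=\eta .$$

The set $S\cap B(x,r)$ is the graph of $h$ over $\{u:|u-u_0|^2+\varphi(u)^2<r^2\}$. This base lies between the discs about $u_0$ with squared radii $(r^2-t^2-\eta)_+$ and $r^2-t^2+\eta$. The volume element of the graph lies between $1$ and $(1+\theta^2)^{k/2}\le e^{k\theta^2/2}\le2$. ∎

### C.3 Proof of Proposition 3

Put
$$a=C\epsilon,\qquad b=k\epsilon/L,\qquad r^2=2a+b,\qquad q=\frac{p_r}{\omega_kb^{k/2}} .$$
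Since $LC\ge1$, we have $r^2\le(k+2)a$. So $r\le\min\{\delta,r_S\}$, and Lemma 3 applies with $\eta\le a$.

On $U$ we have $r^2-t^2-\eta\ge b$, so $q\ge1\ge e^{-V/\epsilon}$.

Where $t\ge r$, we have $q=0$. Where $t<r$, the segment to a nearest point of $S$ lies in $N$, so Taylor's formula gives $V\le Lt^2/2$. Using $1+z\le e^z$ and $2\le e^{LC/2}$, we obtain
$$q\le2\Big(1+\frac{3a-t^2}b\Big)^{k/2}\le2\exp\Big(\frac{3LC}2-\frac{Lt^2}{2\epsilon}\Big)\le e^{2LC}e^{-V/\epsilon}.$$

With $c$ from Lemma 2, these bounds give
$$\int_U(f-c)^2e^{-V/\epsilon}dx\le\int(f-c)^2q\,dx\le\big(\lambda_1^{-1}+r^2\big)\int|\nabla f|^2q\,dx\le e^{2LC}\big(\lambda_1^{-1}+r^2\big)\int|\nabla f|^2e^{-V/\epsilon}dx .$$
Divide by $Z_\epsilon$ and use $r^2\le(k+2)C\epsilon$. ∎
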